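\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\G{\Gamma}
\def\N{\mathbb N}
\def\ssm{\smallsetminus}

\begin{document}

\title[Just finite presentations]{Just finite presentations with the fewest generators and relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite group has a just finite presentation on any given generating set, with as few relators as any presentation on that set. This answers a question of Lackenby. More generally, a finite presentation with at least two generators and a non-trivial relator can be changed by Andrews--Curtis moves so that each of its proper subpresentations is aspherical and defines a large hyperbolic group.

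We also construct presentations in which the deletion of any relator leaves a non-trivial amalgamated free product. For finite non-cyclic groups this requires no additional generators or relators. For an arbitrary finitely presented non-cyclic group, one of each suffices.
\end{abstract}

\maketitle

\section{Introduction}

A finite presentation of a finite group is \emph{just finite} if the deletion of any one of its relators leaves a presentation of an infinite group. Balanced presentations of finite groups have this property, because a group with more generators than relators maps onto $\mathbb Z$. When there are more relators than generators, abelianisation cannot detect the need for all of them. Nor is it enough to discard the redundant ones. The presentation
\begin{equation}\label{e:20}
\<a,b\mid a^5,\ b^{-1}aba^{-2},\ b^4\>
\end{equation}
defines a group of order $20$ and has no redundant relator, but deleting $a^5$ leaves a group of order $60$.

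Problem 21.10 of the Kourovka Notebook \cite{kour} asks whether every finite group has a just finite presentation. Lackenby \cite{lack} recently proved that it does. Starting from a presentation $\<X\mid R\>$, he introduces a new generator for each $r\in R$ and replaces $r$ by two relators that together kill both $r$ and the new generator. The resulting presentation has $|X|+|R|$ generators, so the method gives no bound in terms of $d(G)$, the least size of a generating set of the group $G$. Lackenby asks whether every finite non-cyclic group has a just finite presentation with $d(G)$ generators. (For cyclic groups there is $\<x\mid x^n\>$.)

We answer this question, and show that one can economise on relators at the same time.

\begin{thmA}\label{t:A}
Let $\<X\mid r_1,\dots,r_m\>$ be a finite presentation of a finite non-cyclic group $G$. Then $G$ has a just finite presentation $\<X\mid s_1,\dots,s_m\>$, in which the generators represent the same elements as before.

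In particular, $G$ has a just finite presentation with $d(G)$ generators, and it has one with as few relators as any presentation of $G$.
\end{thmA}

The construction makes no use of the finiteness of $G$. By a \emph{proper subpresentation} of $\<X\mid R\>$ we mean a presentation $\<X\mid R'\>$ where $R'$ is a proper sublist of $R$. Recall that a group is \emph{large} if a subgroup of finite index maps onto a non-abelian free group. Andrews--Curtis moves (AC-moves) and the condition $C'(\lambda)$ are reviewed in Section \ref{s:prelim}. Here is our Main Theorem.

\begin{thmA}\label{t:B}
Fix $\lambda\in(0,1/6]$ and $\rho\in\N$. Let $\P\equiv\<X\mid r_1,\dots,r_m\>$ be a finite presentation with $|X|\ge 2$ in which some $r_i$ is non-trivial in the free group $F(X)$. One can transform $\P$ by AC-moves into a presentation $\P'\equiv\<X\mid s_1,\dots,s_m\>$ such that, for every proper subpresentation $\Q$ of $\P'$,
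\begin{enumerate}
\item $\Q$ is AC-equivalent to a $C'(\lambda)$ presentation;
\item $\Q$ is aspherical, and the group $|\Q|$ that it presents is torsion-free, hyperbolic and large;
\item no non-empty reduced word of length at most $\rho$ is trivial in $|\Q|$.
\end{enumerate}
\end{thmA}

Thus nothing about the group $|\P'|$ need be visible until the last relator is imposed, whichever relator is left until last. The construction is explicit. For $\lambda=1/6$ it takes at most $110m$ moves, and the new relators have total length $O(m(m+\ell+\rho))$, where $\ell=\max|r_i|$.

Given a property $\Pi$ of groups, call a presentation \emph{just-$\Pi$} if the group that it presents has $\Pi$, but the deletion of any one relator leaves a group that does not.

\begin{corA}\label{c:C}
Let $\Pi$ be a property that no large hyperbolic group has: for example, being finite, amenable, periodic or simple, or having Kazhdan's property {\rm(T)}. If $\<X\mid r_1,\dots,r_m\>$ presents a group with $\Pi$ and $|X|\ge2$, then it is AC-equivalent to a just-$\Pi$ presentation.
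\end{corA}

This does not cover Serre's property (FA), since a large hyperbolic group may have a fixed point whenever it acts on a tree. Lackenby's construction yields just-(FA) presentations, again with $|X|+|R|$ generators, and he asks whether fewer will do \cite{lack}. We complement Theorem \ref{t:B} with a second construction that deals with this.

\begin{thmA}\label{t:D}
Let $\<X\mid r_1,\dots,r_m\>$ be a finite presentation of a group $G$. Suppose that there is $y\in X$ such that $G\neq\<y\>$ and some non-trivial element of $F(X\ssm\{y\})$ is trivial in $G$. Then $G$ has a presentation with $m$ relators, on the same generating set, in which every proper subpresentation defines a non-trivial amalgamated free product.
\end{thmA}

The hypothesis holds whenever $G$ is non-cyclic and an element of $X$ has finite order in $G$. It can therefore be achieved by adding one trivial generator.

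\begin{corA}\label{c:E}
Let $G=\<X\mid r_1,\dots,r_m\>$ be a finitely presented non-cyclic group with property {\rm(FA)}.
\begin{enumerate}
\item If some element of $X$ has finite order in $G$, in particular if $G$ is finite, then $G$ has a just-{\rm(FA)} presentation with $|X|$ generators and $m$ relators.
\item In all cases, $G$ has a just-{\rm(FA)} presentation with $|X|+1$ generators and $m+1$ relators.
\end{enumerate}
\end{corA}

Theorem \ref{t:B} is proved in Section \ref{s:main}. We first multiply each of $r_1,\dots,r_{m-1}$ by many conjugates of $r_m$, and then multiply $r_m$ by many conjugates of the words just obtained, using much longer conjugators. The resulting relators overlap heavily, as they must if the group is to be finite. But once a relator has been deleted, the overlaps with the remaining ones can be cancelled, and what is left is a small cancellation presentation. We control the overlaps with powers of a single letter, all of different lengths, in the manner of Rips \cite{rips}.

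Theorem \ref{t:D} is proved in Section \ref{s:split}, by means of an amalgamated free product that collapses when a certain word becomes trivial. This device is familiar from the Adian--Rabin theorem \cite{rabin}. Bridson \cite{bridson} used collapsing amalgams along a free group of rank $2$ to construct balanced presentations, and Lackenby's proof also relies on amalgams. Our amalgam is introduced by a substitution for one generator, which is why it costs neither generators nor relators.

\section{Elementary Moves and Small Cancellation}\label{s:prelim}

\subsection{Moves on presentations}

Relators are regarded as elements of the free group $F=F(X)$. An \emph{AC-move} on $\<X\mid r_1,\dots,r_m\>$ replaces one relator $r_i$ by $r_i^{-1}$, by a conjugate $gr_ig^{-1}$, or by $r_i\,(gr_j^{\pm1}g^{-1})$, where $g\in F$ and $j\ne i$. (In counting the last of these as one move we follow \cite{bridson}.) Presentations related by a sequence of such moves are \emph{AC-equivalent}. The moves do not change the normal closure of the relators, or the homotopy type of the presentation $2$-complex. A presentation is \emph{aspherical} if this complex is.

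Repeated use of the last move gives the following.

\begin{lemma}\label{l:M}
If $r_i^{-1}r_i'$ lies in the normal closure of $\{r_j: j\neq i\}$, then replacing $r_i$ by $r_i'$ yields an AC-equivalent presentation. \qed
\end{lemma}

\subsection{Small cancellation}

Let $S$ be a finite list of non-empty cyclically reduced words, and let $S^*$ be the set of cyclic permutations of these words and their inverses. A \emph{piece} is a common prefix of two distinct elements of $S^*$. In this article, to say that $\<X\mid S\>$ is a \emph{$C'(\lambda)$ presentation} means that
\begin{itemize}
\item no word in $S$ is a proper power, or a cyclic permutation of another word in $S$ or of the inverse of another; and
\item $|p|<\lambda|w|$ whenever a piece $p$ is a prefix of $w\in S^*$.
\end{itemize}
We shall use the following known facts.

\begin{theorem}\label{t:sc}
Let $\<X\mid S\>$ be a finite $C'(1/6)$ presentation of a group $H$.
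\begin{enumerate}
\item {\rm(Greendlinger; see \cite[\S V.4]{LS}.)} A non-empty reduced word that is trivial in $H$ contains a prefix $p$ of some $w\in S^*$ with $|p|>|w|/2$.
\item The presentation is aspherical \cite{lyndon,CCH}, so $H$ is torsion-free. Moreover, $H$ is hyperbolic \cite{gromov}.
\item $H$ acts properly and cocompactly on a {\rm CAT(0)} cube complex \cite{wise}. If $H$ is non-elementary, it is therefore large \cite{agol}.
\end{enumerate}
\end{theorem}

\subsection{Runs and framed words}

Fix distinct letters $a,b\in X$. A \emph{run} in a reduced word, or in a cyclic word, is a maximal subword of the form $a^f$ with $f\neq0$. Its length is $|f|$. A non-empty reduced word is \emph{framed} if neither its first letter nor its last is $a^{\pm1}$.

\begin{lemma}\label{l:frame}
If a non-empty reduced word $r$ is not framed, then one of $brb^{-1}$ and $b^{-1}rb$ is reduced as written, and hence framed.
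\end{lemma}

\begin{proof}
At one end of $r$ there is a letter $a^{\pm1}$, which cancels with neither $b$ nor $b^{-1}$. The letter at the other end excludes at most one of the two choices.
\end{proof}

\section{The Proof of Theorem \ref{t:B}}\label{s:main}

If $m=1$ we take $\P'=\P$, since the only proper subpresentation defines the free group $F$. So assume $m\ge2$. Fix an even integer $n\ge 9/\lambda$; thus $n\ge54$.

\subsection{Marked words}

For positive integers $D$ and $k$, put
\[
e_D(k)=(-1)^k(D+k).
\]

\begin{definition}\label{d:marked}
A \emph{marked word of scale $D$} is a word of the form
\[
w=u_0\prod_{i=1}^q a^{e_D(k_i)}\,u_i\,a^{-e_D(k_i)},
\]
where $q\ge n$, the integers $1\le k_1<\dots<k_q\le D$ are alternately odd and even, and $u_0,\dots,u_q$ are framed words of length at most $D$.
\end{definition}

Collecting adjacent powers of $a$, we have
\[
w=u_0\,a^{f_0}\,u_1\,a^{f_1}\cdots u_q\,a^{f_q}.
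\]
Because the signs of the $e_D(k_i)$ alternate,
\begin{equation}\label{e:lengths}
\begin{gathered}
|f_0|=D+k_1,\qquad |f_q|=D+k_q,\\
|f_i|=2D+k_i+k_{i+1}\quad(0<i<q).
\end{gathered}
\end{equation}
As the $u_i$ are framed, this expression for $w$ is cyclically reduced, and each $a^{f_i}$ is a run of the cyclic word $w$. We call these $q+1$ runs the \emph{markers} of $w$; those with $0<i<q$ are the \emph{inner} markers. We use the same terms for the corresponding runs in $w^{-1}$.

The following facts are immediate from \eqref{e:lengths}.
\begin{itemize}
\item The markers have distinct lengths, all in the interval $(D,4D]$.
\item The inner markers have odd length greater than $2D$, while the other two have length at most $2D$.
\item Every other run lies inside some $u_i$, so has length at most $D$.
\item $|w|>(n+1)D$.
\end{itemize}

We say that a subword \emph{encloses} a marker if it contains that marker together with the letter on each side of it.

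\begin{lemma}\label{l:enclose}
Let $w$ be a marked word of scale $D$, and let $p$ be a prefix of a cyclic permutation of $w^{\pm1}$.
\begin{enumerate}
\item If $p$ encloses no marker, then $|p|\le 9D<\lambda|w|$.
\item If $|p|>|w|/2$, then $p$ encloses an inner marker.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may assume that $p$ is a subword of the cyclic word $w$.

If $p$ encloses no marker, then it lies in a subword consisting of one $u_i$ and the markers on either side of it. This has length at most $4D+D+4D=9D$, and $9D\le\lambda nD<\lambda|w|$.

If $p$ encloses no inner marker, then either it lies in a subword of the kind just described, or it lies in
\[
a^{f_{q-1}}\,u_q\,a^{f_q}\,u_0\,a^{f_0}\,u_1\,a^{f_1}.
\]
This has length at most $15D$, whereas $|w|/2>27D$.
\end{proof}

\begin{lemma}\label{l:sc}
Let $S$ be a finite list of marked words, possibly of different scales. Suppose that each marker of each word in $S$ differs in length from every other run in the cyclic words of $S$. Then $\<X\mid S\>$ is a $C'(\lambda)$ presentation.
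\end{lemma}

\begin{proof}
Each word in $S$ has a run whose length occurs nowhere else. So it is not a proper power, nor a cyclic permutation of another word in $S$ or of the inverse of another.

Let $p$ be a common prefix of $w,w'\in S^*$, and suppose that $p$ encloses a marker $a^f$ of $w$. Then $a^f$ is also a run of the cyclic word $w'$. By hypothesis, the number $|f|$ determines which word of $S$ this run comes from, and its position in that word. The sign of $f$ determines whether we are reading that word or its inverse. The run begins at the same distance from the start of $w$ as from the start of $w'$, so $w=w'$.

Thus a piece that is a prefix of $w$ encloses no marker of $w$, and Lemma \ref{l:enclose}(1) applies.
\end{proof}

\subsection{The construction}\label{ss:constr}

Number the relators so that $r_m\ne1$ in $F$. If $r_j=1$ for some $j<m$, replace $r_j$ by $r_jr_m$. Then conjugate the relators as in Lemma \ref{l:frame}. After at most $2m$ moves, $r_1,\dots,r_m$ are all framed and have length at most $\ell+2$.

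Put $N=(m-1)n$ and partition $\{1,\dots,N\}$ into the blocks
\[
K_j=\{(j-1)n+1,\dots,jn\},\qquad j=1,\dots,m-1.
\]
Each block begins with an odd number and ends with an even one. All products below are taken in increasing order of the indices.

Let $D=\max\{N,\ \ell+2,\ \rho\}$. For $j=1,\dots,m-1$, define
\begin{equation}\label{e:sj}
s_j=r_j\prod_{k\in K_j}a^{e_D(k)}\,r_m\,a^{-e_D(k)}.
\end{equation}
This is a marked word of scale $D$. Replacing $r_j$ by $s_j$, for all $j<m$, takes $N$ moves.

The word $s_j$ ends with a marker, so it is not framed. Let $v_j=b^{\pm1}s_jb^{\mp1}$ be a framed conjugate given by Lemma \ref{l:frame}. Since $s_j$ does not begin with $a^{\pm1}$, the runs of $v_j$ are precisely the runs of the cyclic word $s_j$.

Choose an integer $E\ge\max_j|v_j|$. Note that $E>(n+1)D>4D$. For each non-empty subset $J\subseteq\{1,\dots,m-1\}$, define
\begin{equation}\label{e:tJ}
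t_J=r_m\prod_{j\in J}\ \prod_{k\in K_j}a^{e_E(k)}\,v_j\,a^{-e_E(k)}.
\end{equation}
The elements of $\bigcup_{j\in J}K_j$ are alternately odd and even, so $t_J$ is a marked word of scale $E$. Finally, put
\[
s_m=t_{\{1,\dots,m-1\}}.
\]
Each $v_j$ is a conjugate of $s_j$, so replacing $r_m$ by $s_m$ takes a further $N$ moves. We define
\[
\P'\equiv\<X\mid s_1,\dots,s_m\>.
\]

In all we have made at most $2m+2N$ moves, which is at most $110m$ when $n=54$. For $j<m$ we have $|s_j|\le5(n+1)D$, and $|s_m|\le5(N+1)E$. Taking $E$ as small as possible gives the bound on lengths stated in the Introduction.

\subsection{The proper subpresentations}

For $I\subseteq\{1,\dots,m\}$, write
\[
\P'_I\equiv\<X\mid s_i\ (i\in I)\>,\qquad H_I=|\P'_I|.
\]

\begin{prop}\label{p:sub}
If $I\ne\{1,\dots,m\}$, then $\P'_I$ is AC-equivalent to a $C'(\lambda)$ presentation whose relators are marked words of scale at least $D$.
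\end{prop}

\begin{proof}
We first compare the markers of $s_1,\dots,s_{m-1}$. By \eqref{e:lengths}, the two outer markers of $s_j$ have lengths $D+k\le 2D$, where $k$ is the least or the greatest element of $K_j$. The inner markers have lengths $2D+2k+1$, where $k,k+1\in K_j$. The blocks $K_j$ are disjoint, so all of these lengths are distinct, and they exceed the length of every other run in $s_1,\dots,s_{m-1}$. If $m\notin I$, then Lemma \ref{l:sc} applies to $\P'_I$ itself.

Now suppose that $m\in I$. Put $I_0=I\ssm\{m\}$, and let $J$ be the complement of $I_0$ in $\{1,\dots,m-1\}$. Since $I$ is a proper subset, $J$ is not empty. The word $t_J$ is obtained from $s_m$ by deleting factors that are conjugates of the $s_j$ with $j\in I_0$. By Lemma \ref{l:M}, $\P'_I$ is AC-equivalent to
\[
\<X\mid s_j\ (j\in I_0),\ t_J\>.
\]
We check that Lemma \ref{l:sc} applies to this presentation. Every run of $t_J$ is of one of three kinds:
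\begin{enumerate}
\item[(i)] a run of length at most $D$;
\item[(ii)] a marker of some $s_i$ with $i\in J$, lying in a copy of $v_i$;
\item[(iii)] a marker of $t_J$, which has length greater than $E$.
\end{enumerate}

The markers of $t_J$ have distinct lengths. They are longer than all of the other runs under consideration, which have length at most $4D<E$.

A marker of $s_j$, with $j\in I_0$, has length in $(D,4D]$, so it differs in length from the runs of kinds (i) and (iii). It differs from those of kind (ii) because $j\notin J$. We have already seen that it differs from the other runs of $s_1,\dots,s_{m-1}$.
\end{proof}

The next lemma will be used again in Section \ref{s:split}.

\begin{lemma}\label{l:survive}
Let $I\neq\{1,\dots,m\}$. If a non-empty reduced word is trivial in $H_I$, then it has a run of odd length greater than $D$.
\end{lemma}

\begin{proof}
Use the presentation of $H_I$ given by Proposition \ref{p:sub}. By Theorem \ref{t:sc}(1), the word contains more than half of a cyclic permutation of a relator or its inverse. By Lemma \ref{l:enclose}(2), it encloses an inner marker of that relator. This marker is then a run of the given word, and it has odd length greater than $D$.
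\end{proof}

\subsection{Completion of the proof}

Item (1) of Theorem \ref{t:B} is Proposition \ref{p:sub}. Item (3) follows from Lemma \ref{l:survive}, since $D\ge\rho$.

AC-moves preserve the group and the homotopy type of the presentation complex. So Theorem \ref{t:sc}(2) shows that $\P'_I$ is aspherical and that $H_I$ is torsion-free and hyperbolic. Every run in a reduced word representing an element of $\<b,\,aba^{-1}\>\le F$ has length $1$. By Lemma \ref{l:survive}, this free group of rank $2$ injects into $H_I$. Therefore $H_I$ is non-elementary, and it is large by Theorem \ref{t:sc}(3). This proves (2).\hfill$\square$

\begin{proof}[Proof of Corollary \ref{c:C} and Theorem \ref{t:A}]
A free group of finite rank at least $2$ is large and hyperbolic, so it does not have $\Pi$. Hence some relator of the given presentation is non-trivial in $F$, and Theorem \ref{t:B} provides the just-$\Pi$ presentation required. Theorem \ref{t:A} is the case where $\Pi$ is finiteness; here $|X|\ge2$ because $G$ is not cyclic.
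\end{proof}

\section{Subpresentations That Split}\label{s:split}

In this section we prove Theorem \ref{t:D}. An amalgamated free product $H*_AB$ is \emph{non-trivial} if $A$ is a proper subgroup of both $H$ and $B$. Such a group acts on its Bass--Serre tree without a global fixed point, so it does not have property (FA) \cite{serre}.

\subsection{Input data and two free subgroups}

We are given a presentation $\<X\mid r_1,\dots,r_m\>$ of $G$, a letter $y\in X$ with $G\ne\<y\>$, and a non-trivial element $z_0\in F(X\ssm\{y\})$ that is trivial in $G$. In particular, $|X|\ge2$ and some $r_i$ is non-trivial in $F$. Put $z=z_0^2$.

Choose $a\in X\ssm\{y\}$ and put $b=y$. Let $\P'\equiv\<X\mid s_1,\dots,s_m\>$ be the presentation constructed in Section \ref{s:main}, with $\lambda=1/6$ and $\rho=|z|$. (If $m=1$, then $\P'$ is the given presentation.) We retain the notation $H_I$.

\begin{lemma}\label{l:A}
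If $I\ne\{1,\dots,m\}$, then $y$ and $z$ freely generate a proper subgroup $A$ of $H_I$.
\end{lemma}

\begin{proof}
The letter $y$ does not occur in $z$, so $y$ and $z$ freely generate a subgroup of $F$. If $m=1$ then $H_I=F$, so suppose that $m\ge2$. The reduced form of a non-trivial element of this subgroup is a concatenation of powers of $y$ and reduced forms of powers $z^j$. Each of its runs lies inside one of the latter.

Write $z_0=gcg^{-1}$ as a reduced word, with $c$ cyclically reduced. The reduced form of $z^j$ is $gc^{2j}g^{-1}$. There are two cases.
\begin{itemize}
\item If $c$ is a power of $a$, then $g$ does not end with $a^{\pm1}$. So $c^{2j}$ is a run of even length, and the other runs have length at most $|g|$.
\item If $c$ is not a power of $a$, then no run contains a whole copy of $c^{\pm1}$. So every run has length at most $2|g|+2|c|=|z|$.
\end{itemize}
In neither case is there a run of odd length greater than $D$, because $D\ge\rho=|z|$. By Lemma \ref{l:survive}, the subgroup $\<y,z\>$ injects into $H_I$.

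Finally, for any $m$, the image of $A$ under the surjection $H_I\to G$ is $\<y\>\ne G$. Hence $A\ne H_I$.
\end{proof}

Let $B$ be the free group on two new letters $t,\zeta$, and put
\[
W(t,\zeta)=(t\zeta)\,t\,(t\zeta)^{-1}.
\]
Note that $W(t,1)=t$.

\begin{lemma}\label{l:B}
The elements $W(t,\zeta)$ and $\zeta$ freely generate a proper subgroup of $B$.
\end{lemma}

\begin{proof}
For $k\ne0$, the reduced form of $W^k$ is $t\zeta t^k\zeta^{-1}t^{-1}$. It begins with $t$ and ends with $t^{-1}$, so there is no cancellation in an alternating product of non-zero powers of $W$ and $\zeta$. Such a product is non-trivial. It is either a power of $\zeta$ or has length at least $5$, so it is not equal to $t$.
\end{proof}

\subsection{Proof of Theorem \ref{t:D}}

Let $\phi$ be the endomorphism of $F$ that sends $y$ to $W(y,z)$ and fixes the other letters of $X$. We claim that
\[
\P''\equiv\<X\mid \phi(s_1),\dots,\phi(s_m)\>
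\]
is the required presentation.

For $I\subseteq\{1,\dots,m\}$, let $\G_I=\<X\mid\phi(s_i)\ (i\in I)\>$. Consider the presentation
\begin{equation}\label{e:amalg}
\<X,\ t,\ \zeta\mid s_i\ (i\in I),\ \ z=\zeta,\ \ y=W(t,\zeta)\>.
\end{equation}
Since $z$ does not involve $y$, we can use the last two relations to eliminate $\zeta$ and $y$. If we then rename $t$ as $y$, we obtain the defining presentation of $\G_I$. Thus \eqref{e:amalg} presents $\G_I$, with $t$ corresponding to the generator $y$ of $\G_I$.

If $I=\{1,\dots,m\}$, then the relators $s_i$ imply $z=1$. The last two relations of \eqref{e:amalg} become $\zeta=1$ and $y=t$. So $\P''$ presents $G$, and each letter of $X$ represents the same element as it did originally.

If $I$ is a proper subset, then by Lemmas \ref{l:A} and \ref{l:B} the assignment $y\mapsto W(t,\zeta)$, $z\mapsto\zeta$ defines an isomorphism from a proper subgroup $A<H_I$ to a proper subgroup of $B$. So \eqref{e:amalg} presents the non-trivial amalgamated free product $H_I*_AB$.\hfill$\square$

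\begin{proof}[Proof of Corollary \ref{c:E}]
For (1), suppose that $x\in X$ has order $k$ in $G$. Since $G$ is not cyclic, there is a letter $y\in X\ssm\{x\}$, and $G\neq\<y\>$. Apply Theorem \ref{t:D} with $z_0=x^k$. For (2), apply (1) to $\<X,x_0\mid r_1,\dots,r_m,x_0\>$.
\end{proof}

\section{Closing Remarks}

\subsection{The limits of the constructions}

In Theorem \ref{t:B}(1) one cannot ask for the subpresentations themselves to be $C'(1/6)$. This condition involves only two relators at a time. So if $m\ge3$ and it holds for every proper subpresentation, then it holds for the whole presentation, and the group is torsion-free.

The additional generator in Corollary \ref{c:E}(2) is used only to provide a relation that omits one of the letters. We do not know whether it is ever necessary: does every finitely presented group $G$ with property (FA) have a just-(FA) presentation with $d(G)$ generators?

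\subsection{Hard presentations of the trivial group}

For each $k\ge4$, Bridson \cite{bridson} constructed AC-trivialisable balanced presentations $\P_i$ with $k$ generators and total relator length at most $24(i+1)$, for which at least $\Delta(\lfloor\log_2 i\rfloor)$ moves are needed to reach the trivial presentation. Here $\Delta(0)=2$ and $\Delta(j+1)=2^{\Delta(j)}$. His lower bound is derived from a subpresentation with a huge Dehn function. Theorem \ref{t:B} shows that no such subpresentation need be present. The presentations $\P_i'$ are AC-trivialisable, have length $O(i)$, and require at least $\Delta(\lfloor\log_2 i\rfloor)-110k$ moves, yet all of their proper subpresentations define hyperbolic groups.

Similarly, MacManus and Vankov \cite{MV} proved that triviality is undecidable for presentations with two generators and two relators. Our construction is effective, and when $m=2$ each of $s_1,s_2$ is a marked word. So the problem remains undecidable for presentations $\<a,b\mid s_1,s_2\>$ in which each relator, taken alone, satisfies $C'(1/6)$.

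\subsection{An example}

We finish by applying the construction to the presentation \eqref{e:20}. The framed relators are
\[
r_1=ba^5b^{-1},\qquad r_2=b^{-2}aba^{-2}b,\qquad r_3=b^4.
\]
We take $n=54$, $N=D=108$ and $E=30000$. Write $e(k)=(-1)^k(108+k)$ and $e'(k)=(-1)^k(30000+k)$, and put
\begin{align*}
s_1&=ba^5b^{-1}\prod_{k=1}^{54}a^{e(k)}\,b^4\,a^{-e(k)},\\
s_2&=b^{-2}aba^{-2}b\prod_{k=55}^{108}a^{e(k)}\,b^4\,a^{-e(k)},\\
s_3&=b^4\prod_{k=1}^{54}a^{e'(k)}\,bs_1b^{-1}\,a^{-e'(k)}
\prod_{k=55}^{108}a^{e'(k)}\,b^{-1}s_2b\,a^{-e'(k)}.
\end{align*}
Then $\<a,b\mid s_1,s_2,s_3\>$ has order $20$, while any two of the three relators define a large, torsion-free, hyperbolic group.

\end{document}
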